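# Weak symmetry of spherical spaces at the level of distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen (for simple groups) and Akhiezer–Vinberg (in general) proved that compact spherical spaces are weakly symmetric. We prove that on the complexification of every such space, the same symmetry holds for all spherical distribution kernels with regular infinitesimal character. We also prove a multiplicity one theorem for infinite-dimensional representations, valid for every complex reductive spherical pair. The proof is uniform, and examples show that its hypotheses cannot be dropped.

## 1. Introduction

Let $G_c$ be a connected compact Lie group and $H_c$ a closed subgroup such that $L^2(G_c/H_c)$ is multiplicity free. Let $G\supset H$ be the complexifications. Put $X=G/H\supset X_c=G_c/H_c$, with base point $o$. The spaces $X$ obtained in this way are exactly the affine spherical homogeneous spaces.

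A *Weyl involution* of $G_c$ is an involution that inverts a maximal torus. By [AV, Props. 5.10, 5.14], some Weyl involution $\theta$ preserves $H_c$. Extend it holomorphically to $G$ and put $\mu(gH)=\theta(g)H$.

The space $X_c$ is *weakly symmetric* with respect to $G_c$ and $\mu$ if $(\mu y,\mu x)\in G_c\cdot(x,y)$ for all $x,y\in X_c$. Equivalently, every continuous invariant kernel on $X_c\times X_c$ satisfies
$$k(x,y)=k(\mu y,\mu x).\tag{1}$$

### Previous results

* Nguyen [Ng] proved weak symmetry of $X_c$ for simple $G_c$, choosing the extra isometry case by case.
* Akhiezer and Vinberg [AV] proved it for all $G_c$, and for generic pairs of points of $X$. Related statements about orbits of compact groups are proved in [Ak, Ta]. These results do not control distributions supported on non-generic orbits in $X\times X$, which are what matters for infinite-dimensional representations.
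* For *symmetric* pairs, Li–Xiao–Yu [LXY] and Ge [Ge] proved in 2026 the Aizenbud–Gourevitch regularity conjecture [AG] over $\mathbb C$. They deduced symmetry of invariant Schwartz distributions (on a central cover of $G$) and multiplicity one, settling van Dijk's conjecture.
* Particular non-symmetric pairs have been treated individually, notably in [SZ]. For general spherical pairs, multiplicities are known to be bounded [KO, AGM].

### New results

A *distribution* will mean a generalized function on the underlying real manifold, with no growth condition. Let $D$ be the algebra of algebraic differential operators on $X$. It acts on distributions by holomorphic differentiation. The algebra $Z=D^G$ is commutative, and the centre $Z(\mathfrak g)$ of $U=U(\mathfrak g)$ maps to it. Call a character of $Z$ *regular* if it induces a regular infinitesimal character of $Z(\mathfrak g)$.

**Theorem A.** *Let $\zeta$ be a regular character of $Z$. Let $k$ be a $G$-invariant distribution on $X\times X$ such that $\tilde k(x,y)=k(x,\mu y)$ satisfies*
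$$z_x\tilde k=\zeta(z)\tilde k,\qquad z_y\tilde k=\zeta(z)\tilde k\qquad(z\in Z).\tag{2}$$
*Then $k$ satisfies (1).*

The theorem of Nguyen and Akhiezer–Vinberg is the special case of polynomial kernels. Indeed, $\mathbb C[X]$ is a sum of distinct simple modules $V_\gamma$, and $\theta$ twists each of them into its dual. So for an invariant polynomial $k$, the function $\tilde k$ is a sum of terms in $V_\gamma\otimes V_\gamma$. Each term satisfies (2) with a regular $\zeta$. Invariant polynomials separate the $G_c$-orbits in $X_c\times X_c$, so weak symmetry follows.

Let $W$ be the Weyl group of $G$ and $W_X$ the little Weyl group of $X$.

**Theorem B.** *Let $\pi$ be an irreducible Casselman–Wallach representation of $G$, viewed as a real group. Suppose that the holomorphic copy of $Z(\mathfrak g)$ acts by a regular character $\chi$. Then $Z$ acts diagonalizably on*
$$\operatorname{Hom}_H(\pi,\mathbb C)=\operatorname{Hom}_G(\pi,C^\infty(X)),$$
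*and every joint eigenspace has dimension at most one. In particular,*
$$\dim\operatorname{Hom}_H(\pi,\mathbb C)\le\#\{\text{characters of }Z\text{ inducing }\chi\}\le |W|/|W_X|.$$

This is an archimedean counterpart of Sakellaridis's formula [Sa] for the multiplicity of unramified $p$-adic representations in general position. Here it covers every representation with regular $\chi$, including those with integral parameters.

**Theorem C (sharpness).**

1. *Regularity cannot be omitted from Theorem A. On $G_2/SL_3$ there is an invariant kernel satisfying (2) for which (1) fails, even if $\mu$ is replaced by any other automorphism of the homogeneous space.*
2. *The second equation in (2) cannot be omitted.*
3. *If $\operatorname{rank}X=\operatorname{rank}G$, the bound $|W|/|W_X|$ is attained.*

Thus the unrestricted symmetry and multiplicity one statements for symmetric pairs are false for general spherical pairs. Theorems A and B do not recover [LXY, Ge] at singular parameters. Their new content is that they hold for all spherical pairs. We use [AV] only to define $\mu$, and no other step uses a classification.

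The method is to attach to $\zeta$ a $\mathfrak g$-module $S$, a sum of objects of category $\mathcal O$, and to prove that $S/\mathfrak n^-S$ is multiplicity free (§§3–4). This forces certain bilinear forms on $D$ to be symmetric (§5). Harish-Chandra's elliptic regularity argument converts distributions into such forms (§6). That last step plays the role of the Gaussian criterion in [LXY, Ge].

## 2. Notation and quoted results

### Spherical varieties

Fix a maximal torus $T$ inverted by $\theta$, with root system $\Phi$. Fix a Borel subgroup $B_0\supset T$, with half-sum of positive roots $\rho_0$. Write
$$\mathbb C[X]=\bigoplus_{\gamma\in\Gamma}V_\gamma,\qquad \Lambda=\mathbb Z\Gamma,\qquad \mathfrak a=\mathbb C\Gamma\subset\mathfrak t^*,\qquad r=\dim\mathfrak a=\operatorname{rank}X,$$
where $\Gamma$ is the monoid of highest weights.

Let $L$ be the standard Levi subgroup whose roots $\Phi_L$ are those orthogonal to $\Gamma$. Let $W_L$ be its Weyl group and $\rho_L$ its half-sum of positive roots. Put $d=\frac12|\Phi\setminus\Phi_L|$. The elements of $\Lambda$ are characters of $L$; let $L_0$ be their common kernel.

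We use the following facts; see also [Ti].

**(S1)** A Borel subgroup has finitely many orbits on $X$ [Br, Vi], and $\dim X=d+r$ [K3].

**(S2)** [K2] Each $z\in Z$ acts on $V_\gamma$ by a scalar $p_z(\gamma+\rho_0)$, where $p_z$ is a polynomial. The map $z\mapsto p_z$ is an isomorphism $Z\cong\mathbb C[\rho_0+\mathfrak a]^{W_X}$. Here $W_X\subset W$ preserves $\rho_0+\mathfrak a$. The algebra $Z$ is a polynomial ring in $r$ variables.

**(S3)** [K1, Pa] The action of $H$ on $\mathfrak h^\perp$ is cofree and stable, with generic stabilizer conjugate to $L_0$. Thus, for a finite-dimensional $G$-module $V$, the module $\operatorname{Hom}_G(V,\mathbb C[T^*X])$ is free over $\mathbb C[T^*X]^G$ of rank $\dim V^{L_0}$.

Since $\operatorname{gr}D=\mathbb C[T^*X]$, lifting a homogeneous basis shows that $\operatorname{Hom}_G(V,D)$ is a free right $Z$-module of rank $\dim V^{L_0}$. In particular $D$ is free over $Z$.

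For $\lambda\in\rho_0+\mathfrak a$ put
$$\zeta_\lambda(z)=p_z(\lambda),\qquad D_\lambda=D/D\ker\zeta_\lambda .$$
Every character of $Z$ is some $\zeta_\lambda$, and $\zeta_\lambda$ induces the usual infinitesimal character $\chi_\lambda$. Note that
$$w(\lambda+\nu)=\lambda+\nu+w\rho_L-\rho_L\qquad(w\in W_L,\ \nu\in\Lambda).\tag{3}$$

### Category $\mathcal O$

We follow [Hu], with a $\rho$-shift. Let $\mathfrak b=\mathfrak t\oplus\mathfrak n$ be a Borel subalgebra with half-sum $\rho$. Let $M(\lambda)$, $\nabla(\lambda)$ and $L(\lambda)$ be the Verma, dual Verma and simple modules of highest weight $\lambda-\rho$. For any weight module $N$,
$$\operatorname{Hom}_{\mathfrak g}(N,\nabla(\lambda))=\big((N/\mathfrak n^-N)_{\lambda-\rho}\big)^*.\tag{4}$$
Call $\lambda$ *dominant* if $\langle\lambda,\alpha^\vee\rangle\notin\mathbb Z_{<0}$ for all positive roots $\alpha$. Then $V\otimes M(\lambda)$ is projective in $\mathcal O$.

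A *Harish-Chandra bimodule* is a $U$-bimodule whose adjoint action integrates to an algebraic action of $G$. Equivalently, it is a right $U$-module with a compatible algebraic $G$-action. For example, $D_\lambda$ is one, with right infinitesimal character $\chi_\lambda$.

For $\lambda$ dominant and regular we use two theorems.

**(O1)** [BG, Thm. 5.9] The functor $Y\mapsto Y\otimes_UM(\lambda)$ is an equivalence from finitely generated Harish-Chandra bimodules with right infinitesimal character $\chi_\lambda$ to the modules in $\mathcal O$ with weights in $\lambda-\rho+X^*(T)$.

Passing to direct limits, the functor remains exact and fully faithful without finite generation, and its values are unions of modules in $\mathcal O$. In particular,
$$\operatorname{Hom}_G(V,Y)=\operatorname{Hom}_{\rm bimod}(V\otimes U,Y)\cong\operatorname{Hom}_{\mathfrak g}\big(V\otimes M(\lambda),\,Y\otimes_UM(\lambda)\big).\tag{5}$$

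**(O2)** [BB] Localization is an exact functor from right $U$-modules with infinitesimal character $\chi_\lambda$ to twisted $\mathcal D$-modules on the flag variety. The geometric fibre at $\mathfrak b$ of the localization of $Y$ is $Y\otimes_UM(\lambda)$.

## 3. The module $S$ and its character

Fix a regular $\lambda\in\rho_0+\mathfrak a$.

**Lemma 1.** *There is a parabolic subalgebra $\mathfrak p=\mathfrak l\oplus\mathfrak u$ such that $\lambda$ is dominant for $\mathfrak b=(\mathfrak b_0\cap\mathfrak l)\oplus\mathfrak u$.*

*Proof.* The roots with $\langle\lambda,\alpha^\vee\rangle\in\mathbb Z$ form a root system $\Phi_\lambda$. Those with positive value form a positive system $\Phi_\lambda^+$. A simple root of $L$ has value $1$, so it is simple in $\Phi^+_\lambda$.

Choose a real $h\in\mathfrak t$ that vanishes on the simple roots of $L$ and is positive on the other simple roots of $\Phi_\lambda^+$. A general such $h$ vanishes on no root outside $\Phi_L$. Let $\mathfrak u$ be the sum of the root spaces with $\alpha(h)>0$. Then every root in $\Phi_\lambda^+$ is a root of $\mathfrak b$. ∎

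Fix this $\mathfrak p$ and $\mathfrak b$, so that $\dim\mathfrak u=d$, and define
$$S=D_\lambda\otimes_UM(\lambda).$$

We compute the composition factors of $S$ by interpolation from finite-dimensional representations. For a finite-dimensional $G$-module $V$, let $\mathcal K_V=(\operatorname{End}V\otimes U)^G$ be the algebra studied by Kostant and Kirillov. It acts on $V\otimes N$ by $\mathfrak g$-endomorphisms, naturally in the $\mathfrak g$-module $N$. It therefore acts on the spaces in (5) by precomposition.

Fix $a\in\mathcal K_V$, and let $\kappa\in\mathfrak t^*$. The module $V\otimes M(\kappa)$ is free over $U(\mathfrak n^-)$ on $V\otimes1$, so its $\mathfrak n^-$-coinvariants are identified with $V$. Let $t_\nu(\kappa)$ be the trace of $a$ on the $\nu$-weight space of this copy of $V$. It is a polynomial in $\kappa$.

**Lemma 2.**

(i) *If $\kappa$ is dominant, $N\in\mathcal O$ and $\operatorname{ch}N=\sum_\nu c_\nu\operatorname{ch}M(\kappa+\nu)$, then*
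$$\operatorname{tr}\big(a\mid\operatorname{Hom}_{\mathfrak g}(V\otimes M(\kappa),N)\big)=\sum_\nu c_\nu t_\nu(\kappa).$$

(ii) *The polynomials $t_\nu$ do not depend on the Borel subalgebra containing $\mathfrak t$.*

*Proof.* (i) By projectivity the trace is additive in $N$. For $N=\nabla(\kappa+\nu)$ it equals $t_\nu(\kappa)$, by (4).

(ii) For $N\in\mathcal O$ put $\Theta(N)=\sum_\eta\operatorname{tr}(a\mid(V\otimes N)_\eta)\,e^\eta$. This is additive in $N$. The $\mathfrak n^-$-adic filtration of $V\otimes M(\kappa)$ gives
$$\Theta(M(\kappa))=\sum_\nu t_\nu(\kappa)\operatorname{ch}M(\kappa+\nu).$$
If $L(\kappa)$ is a finite-dimensional $G$-module, then $\Theta(L(\kappa))$ is $W$-invariant. By Weyl's character formula,
$$\sum_{w\in W}\sum_\nu\varepsilon(w)\,t_\nu(w\kappa)\,e^{w\kappa+\nu}$$
is then $W$-skew. For $\kappa$ far from the walls the exponents are distinct, so $t_{w\nu}(w\kappa)=t_\nu(\kappa)$. By Zariski density this holds for all $\kappa$.

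On the other hand $a$ is $G$-invariant, so conjugating by a representative of $w$ gives $t^{w\mathfrak b}_{w\nu}(w\kappa)=t^{\mathfrak b}_\nu(\kappa)$. Hence $t^{w\mathfrak b}=t^{\mathfrak b}$. ∎

For $\nu\in\Lambda$ the weight $\lambda+\nu-\rho$ is a character of $\mathfrak l$. Put $M_{\mathfrak p}(\lambda+\nu)=U\otimes_{U(\mathfrak p)}\mathbb C_{\lambda+\nu-\rho}$. Decompose $S=\bigoplus_\chi S^\chi$ by generalized infinitesimal characters.

**Proposition 3.** *Each $S^\chi$ lies in $\mathcal O$, and*
$$\operatorname{ch}S^\chi=\sum_{\nu\in\Lambda,\ \chi_{\lambda+\nu}=\chi}\operatorname{ch}M_{\mathfrak p}(\lambda+\nu).$$
*Moreover, $S$ is a direct sum of finite-dimensional simple $\mathfrak l$-modules.*

*Proof.* We first show that for all $\kappa\in\rho_0+\mathfrak a$,
$$\operatorname{tr}\big(a\mid\operatorname{Hom}_G(V,D_\kappa)\big)=\sum_{\nu\in\Lambda}\sum_{w\in W_L}\varepsilon(w)\,t_{\nu+w\rho_L-\rho_L}(\kappa).\tag{6}$$
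The element $a$ acts $Z$-linearly on the free module $\operatorname{Hom}_G(V,D)$. So both sides are polynomial in $\kappa$, and it suffices to treat a Zariski dense set.

Let $\Lambda_V$ be the finite set of $\nu\in\Lambda$ such that $\nu+w\rho_L-\rho_L$ is a weight of $V$ for some $w\in W_L$. Choose $\gamma_0\in\Gamma$ with $\gamma_0+\Lambda_V\subset\Gamma$, and with $\langle\gamma_0,\alpha^\vee\rangle$ large for all roots $\alpha$ of $B_0$ outside $\Phi_L$. Take $\kappa=\gamma+\rho_0$ with $\gamma\in\gamma_0+\Gamma$. These $\kappa$ are Zariski dense.

The highest weights in $V\otimes V_\gamma$ differ from $\gamma$ by weights of $V$. Using Verma modules for $\mathfrak b_0$, we get
$$\operatorname{Hom}_G(V\otimes V_\gamma,\mathbb C[X])=\bigoplus_{\nu\in\Lambda_V}\operatorname{Hom}_{\mathfrak g}(V\otimes M(\kappa),V_{\gamma+\nu}).\tag{7}$$
By Lemma 2(i) and Weyl's formula, the trace of $a$ on (7) is
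$$\sum_{\nu\in\Lambda_V}\sum_{w\in W}\varepsilon(w)\,t_{w(\kappa+\nu)-\kappa}(\kappa).$$
For $w\notin W_L$ the weight $w\gamma-\gamma$ is large, so the corresponding terms vanish. By (3), the trace is the right side of (6). Taking $a=1$ and using Weyl's formula for $L$, we see that (7) has dimension $\sum_{\nu\in\Lambda}[V|_L:\mathbb C_\nu]=\dim V^{L_0}$.

The $D$-module $\mathbb C[X]$ is simple, with only scalar endomorphisms. By Jacobson's density theorem, the map $D_\kappa\to\operatorname{Hom}_{\mathbb C}(V_\gamma,\mathbb C[X])$ is onto. This gives a $\mathcal K_V$-equivariant surjection from $\operatorname{Hom}_G(V,D_\kappa)$ to (7). Both spaces have dimension $\dim V^{L_0}$, so it is an isomorphism. This proves (6).

Now put $\kappa=\lambda$ and return to $\mathfrak b$, as Lemma 2(ii) permits. We have
$$\operatorname{ch}M_{\mathfrak p}(\lambda+\nu)=\sum_{w\in W_L}\varepsilon(w)\operatorname{ch}M(w(\lambda+\nu)).$$
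So (3), (5), (6) and Lemma 2(i) give
$$\operatorname{tr}\big(a\mid\operatorname{Hom}_{\mathfrak g}(V\otimes M(\lambda),S)\big)=\sum_{\nu\in\Lambda}\operatorname{tr}\big(a\mid\operatorname{Hom}_{\mathfrak g}(V\otimes M(\lambda),M_{\mathfrak p}(\lambda+\nu))\big).$$

By (O1), $\mathcal K_V$ maps onto $\operatorname{End}_{\mathfrak g}(V\otimes M(\lambda))$. Also by (O1), for $\eta\in\lambda+X^*(T)$ the projective cover of $L(\eta)$ is a summand of some $V\otimes M(\lambda)$. Choose $a$ to act as the projector onto that summand. Then
$$[S:L(\eta)]=\sum_{\nu\in\Lambda}[M_{\mathfrak p}(\lambda+\nu):L(\eta)].$$

Only finitely many $\nu$ belong to a given $\chi$. Hence $S^\chi$ has finite length and the stated character. Its composition factors are locally $\mathfrak l$-finite, so it is too. Since $\mathfrak t$ acts semisimply, the last assertion follows. ∎

## 4. The coinvariants of $S$ are multiplicity free

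Let $\mathfrak q=\mathfrak l\oplus\mathfrak u^-$ be the parabolic opposite to $\mathfrak p$, with group $Q$. It acts on $D$ by left multiplication. Let $E$ be a finite-dimensional simple $\mathfrak l$-module, regarded as a $\mathfrak q$-module.

**Lemma 4.** *$H^j(\mathfrak q,E\otimes S)=0$ for $j<d$.*

*Proof.* We pass from $D$ to $D_\lambda$ and then to $S$.

*Step 1.* Filter the Chevalley–Eilenberg complex of $E\otimes D$ by
$$F_mC^j=\operatorname{Hom}(\wedge^j\mathfrak q,\ E\otimes D_{\le m+j}),$$
where $D_{\le i}$ denotes the operators of order at most $i$. The filtration is exhaustive and bounded below. The associated graded complex is $E$ tensored with the Koszul cochain complex on $\mathbb C[T^*X]$ of the symbols of a basis of $\mathfrak q$.

The common zero set of these symbols is the union of the conormal bundles of the $Q$-orbits in $X$. By (S1) there are finitely many orbits. So this set has codimension $\dim X$ in the smooth affine variety $T^*X$. Koszul cohomology vanishes below that codimension. Therefore
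$$H^j(\mathfrak q,E\otimes D)=0\qquad(j<\dim X=d+r).$$

*Step 2.* The ideal $\ker\zeta_\lambda$ is generated by a regular sequence $z_1,\dots,z_r$. Put $D^{(i)}=D/(Dz_1+\dots+Dz_i)$. Since $D$ is free over $Z$, right multiplication by $z_{i+1}$ gives an exact sequence of $\mathfrak q$-modules
$$0\to D^{(i)}\to D^{(i)}\to D^{(i+1)}\to0.$$
Each such sequence shortens the vanishing range by at most one. Hence $H^j(\mathfrak q,E\otimes D_\lambda)=0$ for $j<d$.

*Step 3.* Let $N^-\subset Q$ be the unipotent group with Lie algebra $\mathfrak n^-$. Consider the category of right $U$-modules with infinitesimal character $\chi_\lambda$ and a compatible algebraic $N^-$-action.

The functor $-\otimes_UM(\lambda)$ is exact on this category. Indeed, by (O2) it is an exact localization followed by taking the fibre at $\mathfrak b$. The localizations are $N^-$-equivariant quasi-coherent sheaves, and the orbit $N^-\cdot\mathfrak b\cong N^-$ is open. On such sheaves, taking the fibre at $\mathfrak b$ is exact.

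The complex $C^\bullet(\mathfrak q,E\otimes D_\lambda)$ lies in this category. Here $N^-$ acts by conjugation on $\mathfrak q$ and $D_\lambda$, and on $E$ by exponentiating the action of $\mathfrak n^-$. Therefore
$$H^j(\mathfrak q,E\otimes S)=H^j(\mathfrak q,E\otimes D_\lambda)\otimes_UM(\lambda),$$
which vanishes for $j<d$. ∎

**Proposition 5.** *Every weight space of $S/\mathfrak n^-S$ has dimension at most one.*

*Proof.* Suppose that $H^j(\mathfrak u^-,S)\ne0$ for some $j<d$, and take $j$ minimal. By Proposition 3 this space is a sum of finite-dimensional simple $\mathfrak l$-modules. Choose $E$ dual to one of them. The Hochschild–Serre spectral sequence gives
$$H^j(\mathfrak q,E\otimes S)=(E\otimes H^j(\mathfrak u^-,S))^{\mathfrak l}\neq0,$$
contradicting Lemma 4.

Since $\dim\mathfrak u^-=d$, Poincaré duality now gives $H_i(\mathfrak u^-,S)=0$ for $i>0$. Taking Euler characteristics and using Proposition 3, we obtain
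$$\operatorname{ch}(S^\chi/\mathfrak u^-S^\chi)=\operatorname{ch}S^\chi\prod_{\alpha\in\Phi(\mathfrak u)}(1-e^{-\alpha})=\sum_{\nu\in\Lambda,\ \chi_{\lambda+\nu}=\chi}e^{\lambda+\nu-\rho}.$$
So $S/\mathfrak u^-S$ has the weights $\lambda+\nu-\rho$, $\nu\in\Lambda$, each exactly once. The space $S/\mathfrak n^-S$ is a quotient of it. ∎

## 5. Symmetry of bilinear forms

Let $\tau$ be the anti-involution of $U$ with $\tau(\xi)=-\theta(\xi)$ for $\xi\in\mathfrak g$. It fixes $\mathfrak t$ pointwise and exchanges $\mathfrak n$ and $\mathfrak n^-$. It therefore preserves the Harish-Chandra projection, and so fixes $Z(\mathfrak g)$ pointwise.

**Lemma 6.** *A bilinear form $\beta$ on $S$ with $\beta(\xi s,s')=\beta(s,\tau(\xi)s')$ for all $\xi\in\mathfrak g$ is symmetric.*

*Proof.* The antisymmetric part of $\beta$ has the same property, so assume that $\beta$ is antisymmetric. Its radical is a submodule. Suppose that the quotient $S'$ is nonzero. Choose a nonzero component $S'^\chi$, a maximal weight $\eta$ of that component, and a nonzero vector $s\in S'^\chi_\eta$.

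Then $\mathfrak ns=0$ and $s\notin\mathfrak n^-S'$. By Proposition 5,
$$S'_\eta=\mathbb Cs+(\mathfrak n^-S')_\eta .$$
The vector $s$ is orthogonal to itself by antisymmetry. It is orthogonal to $\mathfrak n^-S'$ because $\mathfrak ns=0$. It is also orthogonal to all other weight spaces. This contradicts the nondegeneracy of $\beta$ on $S'$. ∎

**Proposition 7.** *Let $\ell$ be a bilinear form on $D_\lambda$ such that, for all $\xi\in\mathfrak g$,*
$$\ell(\xi P,P')=\ell(P,\tau(\xi)P'),\qquad \ell(P\xi,P')=\ell(P,P'\tau(\xi)).\tag{8}$$
*Then $\ell$ is symmetric.*

*Proof.* Define
$$Y=(D_\lambda\otimes D_\lambda)/\langle \xi P\otimes P'-P\otimes\tau(\xi)P'\rangle,\qquad C=(S\otimes S)/\langle \xi s\otimes s'-s\otimes\tau(\xi)s'\rangle .$$
The flip of the two factors acts on both spaces. By Lemma 6 it acts trivially on $C$.

Make $Y$ a bimodule by $u(P\otimes P')u'=P\tau(u)\otimes P'u'$. By the defining relation of $Y$, its adjoint action is
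$$P\otimes P'\longmapsto[\theta\xi,P]\otimes P'+P\otimes[\xi,P'].$$
Thus $Y$ is a Harish-Chandra bimodule, with infinitesimal character $\chi_\lambda$ on both sides. The flip preserves $Y^G$. By (8), both $\ell$ and its flip are $G$-invariant functionals on $Y$. Such functionals are determined by their restrictions to $Y^G$. So it suffices to show that the flip is trivial on $Y^G$.

Put $N=Y\otimes_UM(\lambda)$. By (5) with $V=\mathbb C$, the map $y\mapsto y\otimes1$ embeds $Y^G$ in $N_{\lambda-\rho}$. The module $N$ is a union of objects of $\mathcal O$ with infinitesimal character $\chi_\lambda$. Since $\lambda$ is dominant, $N$ has no weight greater than $\lambda-\rho$. Hence
$$N_{\lambda-\rho}=N\Big/\Big(\mathfrak n^-N+\sum_{h\in\mathfrak t}\big(h-(\lambda-\rho)(h)\big)N\Big)=C.$$
For the last equality, note that this quotient replaces the first factor $D_\lambda$ by $D_\lambda\otimes_UM(\lambda)=S$.

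So the natural map $Y\to C$, $P\otimes P'\mapsto(P\otimes1)\otimes(P'\otimes1)$, is injective on $Y^G$. It commutes with the flips, and the flip is trivial on $C$. ∎

## 6. Proofs of Theorems A and B

Let $(e_j)$ be an orthonormal basis of $\mathfrak g_c$ for an invariant inner product, and put $\Omega=\sum e_j^2\in Z(\mathfrak g)$. Let $\operatorname{Av}$ denote averaging over $G_c$. Writing $\mathfrak g_{\mathbb R}$ for the underlying real Lie algebra, we have
$$\mathfrak g_{\mathbb R}\otimes\mathbb C=(\mathfrak g_c\otimes\mathbb C)\oplus\mathfrak g^{1,0}.\tag{9}$$
Here $\mathfrak g^{1,0}\cong\mathfrak g$ acts on $X$ by holomorphic vector fields.

**Lemma 8.** *Let $f$ be a distribution on $X$ that is an eigenvector of $\Omega$. Then $\operatorname{Av}(Pf)$ is real analytic for every $P\in D$. Put $\ell_f(P)=\operatorname{Av}(Pf)(o)$. If $\ell_f=0$, then $f=0$. The same holds for $G\times G$ acting on $X\times X$.*

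*Proof.* Let $a_j$ and $b_j$ be the real vector fields induced by $e_j$ and $ie_j$. Together they span every tangent space, and $4\Omega=\sum(a_j-ib_j)^2$. Each $G_c$-isotypic component $f_\delta$ is an eigenvector of both $\Omega$ and $\sum a_j^2$. The principal symbol of $2\sum a_j^2-4\Omega$ has real part $\sum(a_j^2+b_j^2)$, so this operator is elliptic. Hence $f_\delta$ is real analytic.

If $P\in D$ is isotypic of type dual to $\delta$, Schur orthogonality gives $\operatorname{Av}(Pf)=\operatorname{Av}(Pf_\delta)$. If $P$ is of any other type, then $\operatorname{Av}(Pf_\delta)=0$. This proves analyticity. It also shows that $\ell_f=0$ implies $\ell_{f_\delta}=0$ for all $\delta$.

In that case, for all $\varphi\in\mathbb C[X]$ and $P\in D$,
$$\int_{X_c}\varphi\cdot Pf_\delta=\ell_{f_\delta}(\varphi P)=0.$$
By the Peter–Weyl theorem, $Pf_\delta$ vanishes on $X_c$. The fields $a_j$ are tangent to $X_c$. So by (9) and the Poincaré–Birkhoff–Witt theorem, all derivatives of $f_\delta$ vanish on $X_c$. Since $X$ is connected, $f_\delta=0$. This holds for every $\delta$, so $f=0$.

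The same argument applies to $X\times X$. ∎

**Proof of Theorem A.** Write $\zeta=\zeta_\lambda$. The distribution $\tilde k$ is invariant under all pairs $(g,\theta g)$, and (1) says that $\tilde k(x,y)=\tilde k(y,x)$.

By (2), Lemma 8 applies to $\tilde k$, and $\ell(P,P')=\ell_{\tilde k}(P\otimes P')$ is a bilinear form on $D_\lambda$. The holomorphic fields $\xi\otimes1+1\otimes\theta\xi$ annihilate $\tilde k$. This gives the second identity in (8).

Invariance of $\tilde k$ under $(g,\theta g)$ for $g\in G_c$ makes $\ell$ invariant under conjugation by these elements. Differentiating and extending $\mathbb C$-linearly, we get
$$\ell([\xi,P],P')+\ell(P,[\theta\xi,P'])=0 .$$
Together with the second identity in (8), this gives the first.

By Proposition 7, $\ell$ is symmetric. So the eigendistribution $f(x,y)=\tilde k(x,y)-\tilde k(y,x)$ has $\ell_f=0$. By Lemma 8, $f=0$. ∎

**Proof of Theorem B.** The algebra $Z$ acts on $\operatorname{Hom}_G(\pi,C^\infty(X))$ through $Z/Z\ker\chi$. Since $\chi$ is regular, $\mathbb C[\mathfrak t^*]/(\ker\chi)$ is the algebra of functions on a free $W$-orbit $O$. Its quotient $\mathbb C[\rho_0+\mathfrak a]/(\ker\chi)$ is the algebra of functions on $O\cap(\rho_0+\mathfrak a)$. Taking $W_X$-invariants, we find that $Z/Z\ker\chi$ is a product of at most $|W|/|W_X|$ copies of $\mathbb C$. So $Z$ acts diagonalizably. It remains to bound the $\zeta_\lambda$-eigenspace, where $\chi_\lambda=\chi$.

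Let $\pi_0$ be the space of $G_c$-finite vectors of $\pi$, and let $Y$ be its $G_c$-finite dual. The action of $\mathfrak g^{1,0}$ on $\pi_0$ makes $Y$ a right $U$-module with infinitesimal character $\chi_\lambda$. The $G_c$-action extends to a compatible algebraic $G$-action. Thus $Y$ is a Harish-Chandra bimodule, and it is simple by (9). By (O1), $Y\otimes_UM(\lambda)\cong L(\eta)$ for some $\eta$.

A $\zeta_\lambda$-eigenvector $j:\pi\to C^\infty(X)$ defines a map
$$D_\lambda\to Y,\qquad P\longmapsto\big(v\mapsto\ell_{j(v)}(P)\big).$$
This map is $G_c$-equivariant and right $U$-linear, so it is a bimodule map. By Lemma 8 and the density of $\pi_0$, it vanishes only if $j=0$. The eigenspace therefore embeds in
$$\operatorname{Hom}_{\rm bimod}(D_\lambda,Y)=\operatorname{Hom}_{\mathfrak g}(S,L(\eta))\subset\operatorname{Hom}_{\mathfrak g}(S,\nabla(\eta)).$$
By (4) and Proposition 5, the last space has dimension at most one. ∎

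## 7. Proof of Theorem C

The spaces used in parts 1 and 2 are complexifications of spaces on Nguyen's list.

**Part 1.** Realize $X=G_2/SL_3$ as the quadric $x\cdot x=1$ in the complex imaginary octonions. On $x^\perp$, the cross product with $x$ has eigenvalues $\pm i$, with isotropic three-dimensional eigenspaces. Write $y=tx+y^++y^-$ accordingly. The stabilizer $SL_3$ of $x$ preserves a volume form on each eigenspace. So
$$k(x,y)=\delta(y^-)$$
defines a $G$-invariant distribution. It is well defined because $y^-=0$ forces $t=\pm1$, and there $(y^+,y^-)$ are local coordinates on $X$.

In the variable $y$, this is the restriction of a distribution on $\mathbb C^7$ that has holomorphic degree $-3$ and is killed by the holomorphic Laplacian. It is therefore an eigenvector of the holomorphic Laplacian of the quadric. That operator generates $Z$ and is proportional to $\Omega$. By invariance $\Omega_xk=\Omega_yk$, and $\Omega$ commutes with $\mu$. So (2) holds.

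The support of $k$ is $\Sigma_1\sqcup\Sigma_{-1}$, where
$$\Sigma_t=\{(x,y):\ x\cdot y=t,\ \ x\times y=i(y-tx)\}.$$
Every automorphism of $G_2$ is inner, and $N_G(H)/H$ has order two. So, modulo $G$, an automorphism of the homogeneous space has the form $x\mapsto\epsilon x$ with $\epsilon=\pm1$.

The map $(x,y)\mapsto(\epsilon y,\epsilon x)$ sends $\Sigma_t$ to
$$\{(x,y):\ x\cdot y=t,\ \ x\times y=\epsilon t\,i(y-tx)\}.$$
For $t=-\epsilon$ this set is not contained in the support of $k$. Hence (1) fails for both signs.

**Part 2.** Let $X=SL_3/SL_2=\{(v,f)\in\mathbb C^3\times\mathbb C^3:v\cdot f=1\}$, with $\mu(v,f)=(f,v)$. Define the invariant distribution
$$k\big((v,f),(v',f')\big)=\int_{\mathbb C^\times}\delta(v'-tv)\,\frac{d^2t}{|t|^2}.$$

The $SL_2$-invariants of $\mathfrak h^\perp=\mathbb C\oplus\mathbb C^2\oplus\mathbb C^2$ are generated by one linear and one quadratic form. Hence $Z$ is generated by $\Omega$ and the field $\sum_i(v_i\partial_{v_i}-f_i\partial_{f_i})$. On distributions depending only on $v$, both act by $SL_3$-invariant operators on $\mathbb C^3$, that is, by polynomials in the Euler operator.

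The kernel $k$ does not involve $f$ and is invariant under scaling of $v$. So it satisfies the first equation of (2) with the character $\zeta_{\rho_0}$ of the constant functions, which is regular. But $k$ has support $\{v\parallel v'\}$, while $k(\mu y,\mu x)$ has support $\{f\parallel f'\}$. So (1) fails.

**Part 3.** Here $\mathfrak a=\mathfrak t^*$. Choose a basis $\gamma_1,\dots,\gamma_r\in\Gamma$ of $\mathfrak t^*$, and highest weight vectors $f_i\in V_{\gamma_i}\subset\mathbb C[X]$. For $\lambda=\rho_0+\sum s_i\gamma_i$ put $F_\lambda=\prod|f_i|^{2s_i}$. This continues to a meromorphic family of $B_0$-eigendistributions on $X$ [At].

We claim that $zF_\lambda=\zeta_\lambda(z)F_\lambda$ for $z\in Z$. This holds for $s\in\mathbb N^r$ by (S2). Where all $f_i\ne0$, the ratio $zF_\lambda/F_\lambda$ is polynomial in $s$, so the identity holds there for all $s$. When all $\operatorname{Re}s_i$ are large it extends to $X$ by continuity. The claim follows by meromorphic continuation.

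For general $\lambda$, the map $\phi\mapsto\phi*F_\lambda$ on $C_c^\infty(G)$ therefore gives a nonzero $\zeta_\lambda$-eigenvector in $\operatorname{Hom}_G(I(\lambda),C^\infty(X))$. Here $I(\lambda)$ is the spherical principal series with holomorphic infinitesimal character $\chi_\lambda$. Outside countably many hyperplanes, the representations $I(w\lambda)$, $w\in W$, are irreducible and isomorphic. All $|W|/|W_X|$ characters $\zeta_{w\lambda}$ then occur for the single representation $I(\lambda)$. ∎
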